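\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}\newcommand{\BT}{\mathbb{T}}
\newcommand{\CK}{\mathcal{K}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CP}{\mathcal{P}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bz}{\mathbf{z}}\newcommand{\by}{\mathbf{y}}
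\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\ord}{\mathrm{ord}}
\newcommand{\loc}{\mathrm{loc}}\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{A Tame Gross--Zagier Theorem and the Rank One $p$-converse for Self-dual CM Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan and Wan proved that a self-dual Hecke character of an imaginary quadratic field, of Archimedean type $(-1,0)$ and $p$-adic Selmer rank $1$, has analytic rank $1$. We give a short proof which treats all primes $p$, including $2$, in the same way. We differentiate the twisted central $L$-values along Dirichlet characters of $p$-power order and auxiliary prime conductor. Kato's main conjecture, which is known for CM forms, shows that this derivative is nonzero for suitable auxiliary primes. A Rankin--Selberg computation shows that it is zero if the Heegner point is torsion. No $p$-adic $L$-function or $p$-adic modular form is needed.
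\end{abstract}

\section{Introduction}
\subsection{Background}
Let $p$ be a prime. By Gross--Zagier and Kolyvagin, an elliptic curve over $\BQ$ of analytic rank $1$ has $p$-adic Selmer rank $1$. The opposite implication is called the rank one $p$-converse. Its first general cases without complex multiplication are due to Skinner \cite{Sk} and Zhang \cite{Zh}. For CM curves, Burungale--Tian \cite{BT1} proved it at good ordinary primes $p\geq5$. They also deduced the rank zero converse for all CM newforms and all $p$ from Kato's main conjecture \cite{BT2}.

Fan and Wan \cite{FW} proved the rank one converse for self-dual CM characters at every prime. The hard case is when $p$ does not split in the CM field. For it they construct $p$-adic $L$-functions by iterating the Gauss--Manin connection on Shimura curves, and prove a $p$-adic Waldspurger formula by syntomic methods. They combine these with a local $\pm$-Iwasawa theory, Heegner cycles in Coleman families, a $p$-adic transcendence theorem, and the main conjecture for elliptic units.

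More recently, OpenAI \cite{OA1,OA2} announced the $p$-converse for all elliptic curves over $\BQ$; see the exposition \cite{BT3}. For odd $p$ the argument deforms a Selmer group along tamely ramified ring class characters, and produces Selmer classes from congruences on a unitary group of signature $(3,1)$ over a real quadratic field. The prime $2$ is treated by another method. Among CM characters, that theorem covers those attached to elliptic curves over $\BQ$.

\subsection{Main Results}
We give a new proof of \cite[Theorem 1.1]{FW}. Let $\CK$ be an imaginary quadratic field with quadratic character $\chi_\CK$, and let $p$ be any prime.

\begin{theorem}\label{main}
Suppose the Hecke character $\psi$ of $\CK$ has Archimedean type $(-1,0)$ and satisfies $\psi|_{\mathbb{A}_\BQ^\times}=|\cdot|^{-1}\chi_\CK$. If $\psi$ has $p$-adic Selmer rank $1$, then $\ord_{s=1}L(\psi,s)=1$.
\end{theorem}

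The applications to the conjectures of Sylvester and Goldfeld follow as in \cite[Section 1.2]{FW}. Apart from standard facts on modular forms and Galois cohomology, we use three published inputs:
\begin{enumerate}[(A)]
\item the Gross--Zagier formula and the finite local heights computed in its proof (Theorem \ref{GZ});
\item Kato's zeta elements and their main conjecture for CM forms, with $p$ inverted (Theorem \ref{Kato});
\item the existence of a quadratic twist with nonzero central value (Subsection \ref{end}).
\end{enumerate}
The proof in \cite{FW} also rests on the Gross--Zagier formula, on Kato's reciprocity law, on the main conjecture behind (B), and on non-vanishing theorems for twists. We use none of its other ingredients, and no automorphic congruences or $p$-parity theorem.

\subsection{Strategy and New Ideas}
\subsubsection{Strategy}
Let $f$ be the newform attached to $\psi$, and $[r]_f$ its modular symbols. For a prime $\ell\equiv1\pmod{p^\nu}$ and a discrete logarithm $\lambda:(\BZ/\ell)^\times\to\BZ/p^\nu$, consider
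\[\delta=\sum_{a\in(\BZ/\ell)^\times}\lambda(a)\,[a/\ell]_f \pmod{p^\nu}.\]
This is the first derivative of the modular element of Mazur--Tate \cite{MT}. We let $\nu\to\infty$ and ignore bounded powers of $p$. In this sense we prove that
\begin{itemize}
\item $\delta=0$ if the root number is $+1$ (Lemma \ref{sign});
\item $\delta=0$ if the root number is $-1$ and $L'(f,1)=0$ (Theorem \ref{tameGZ});
\item $\delta\neq0$ for suitable primes $\ell$ if the Selmer rank is $1$ (Theorem \ref{nonzero}).
\end{itemize}
With the cyclotomic $p$-adic $L$-function in place of $\delta$, such an argument would need $f$ to have finite slope and the $p$-adic height to be nonzero. Here both problems are removed by the freedom to choose $\ell$.

\subsubsection{The tame Gross--Zagier theorem}
The second statement is the main new step. We follow the plan of Perrin-Riou's proof of the $p$-adic Gross--Zagier formula \cite{PR}, with $\lambda$ in place of the $p$-adic logarithm. Only the case of a torsion Heegner point is needed, so no new height pairing has to be constructed. A Hecke translate of the Heegner divisor is the divisor of a function, and Gross and Zagier have factored the norms of its values at CM points. We reduce these rational numbers modulo $\ell$.

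\subsubsection{Tame heights}
The third statement rests on a tame version of Rubin's formula \cite{Ru2}, which expresses the derivative of an Euler system as a height; compare \cite{BKS}. This height is an explicit function of the Frobenius element at $\ell$, and Chebotarev's theorem makes it nonzero. The device of a sequence of tame characters, trivial at $p$, whose limiting Frobenius element obstructs the first order deformation of Selmer classes is due to \cite[Section 3]{OA1}; see also \cite[Section 3]{BT3}. Section \ref{heights} gives a self-contained version over $\BQ$. Our way of discarding bounded errors is an elementary form of ultrapatching, as used in \cite{Sw}.

\subsection{Notations and conventions}
Fix $\bar\BQ\subset\BC$ and an embedding $\bar\BQ\hookrightarrow\bar\BQ_p$. Let $L/\BQ_p$ be a finite extension containing $\CK$ and the values of $\psi$ on ideals, and let $\CO$ be its ring of integers. The letters $q,\ell$ denote primes.

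\medskip\noindent{\bf The newform.} Let $f=\sum a_ne^{2\pi inz}$ be the newform with $L(f,s)=L(\psi,s)$. The hypothesis on $\psi$ says that $f\in S_2(\Gamma_0(N))$ for some $N>1$. Its Hecke field $\BQ(f)$ is totally real. Let $w=\pm1$ be its root number. For a Dirichlet character $\eta$, put $L(f,\eta,s)=\sum a_n\eta(n)n^{-s}$ and let $\fg(\eta)$ be the Gauss sum.

\medskip\noindent{\bf Modular forms.} In weight $k$ we put $F|\gamma=(\det\gamma)^{k/2}(cz+d)^{-k}F(\gamma z)$. We write $a_m(F)$ for Fourier coefficients and $T_m,U_m,V_m,W_Q$ for the usual operators. In weight $2$, $\langle F,G\rangle_M$ is the integral of $F\bar G\,dx\,dy$ over $X_0(M)$.

\medskip\noindent{\bf Galois cohomology.} Let $V$ be the two-dimensional $L$-representation of $G_\BQ$ attached to $f$, normalized to have cyclotomic determinant. It is an absolutely irreducible summand of $V_pJ_0(N)\otimes L$, and it is induced from the $p$-adic character of $\psi$. By Shapiro's lemma the Selmer rank of $\psi$ is $\dim_LH^1_f(\BQ,V)$. Fix a stable lattice $T\subset V$ and the determinant pairing $\langle\ ,\ \rangle:T\times T\to\CO(1)$.

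Let $S$ be a finite set of primes containing those dividing $Np$, and let $G_S$ be the Galois group of the maximal extension of $\BQ$ unramified outside $S$ and $\infty$. Since $J_0(N)(\BQ_q)$ has finite torsion, $H^0(\BQ_q,V)=0$ for all $q$. Duality and the Euler characteristic formulas give $H^2(\BQ_q,V)=0$ for all $q$, $H^1(\BQ_q,V)=0$ for $q\neq p$, and
\begin{equation}\label{PT}
\dim H^1(G_S,V)-1=\dim H^2(G_S,V)=\dim\ker\bigl(\loc_p:H^1(G_S,V)\to H^1(\BQ_p,V)\bigr).
\end{equation}
We view the dual exponential as a map $\exp^*:H^1(\BQ_p,V)\to L$. Its kernel $H^1_f(\BQ_p,V)$ is isotropic for the local Tate pairing, and $H^1_f(\BQ,V)$ is the kernel of $\exp^*\circ\,\loc_p$ on $H^1(G_S,V)$.

\section{Auxiliary primes and the tame derivative}
\subsection{Sequences of primes}
For a sequence $(A_\nu)_{\nu\geq1}$ of $\CO$-modules, put $(A_\nu)_*=(\prod_\nu A_\nu)[1/p]$. This functor is exact, and it kills any sequence annihilated by a fixed power of $p$. The ring
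\[R=(\CO/p^\nu)_*\]
is a nonzero $L$-algebra, and $(A/p^\nu)_*=A\otimes_\CO R$ for every finitely generated $\CO$-module $A$. A bounded sequence $(c_\nu)$ in $L$ defines an element of $R$, which does not depend on any finite set of terms. This element is zero if $c_\nu/p^\nu$ is bounded, and it is a unit if $c_\nu$ has a nonzero limit.

\begin{definition}\label{seq}
Let $H/\BQ$ be a finite Galois extension. An \emph{$(S,H)$-sequence} is a sequence of primes $\ell_\nu\notin S$, with surjections $\lambda_\nu:(\BZ/\ell_\nu)^\times\to\BZ/p^\nu$, such that
\begin{enumerate}[(i)]
\item $\ell_\nu$ splits completely in $M_\nu=H(\mu_{2p^\nu},\,q^{1/p^\nu}:q\in S)$;
\item the sequences $a_{\ell_\nu}-2$ and $a_{\ell_\nu}^2+a_{\ell_\nu}-1$ are units of $R$.
\end{enumerate}
\end{definition}
We usually omit the index $\nu$. By (i), $\ell=1$ in $R$, and
\begin{equation}\label{triv}
\lambda(-1)=0,\qquad \lambda(q)=0\quad(q\in S).
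\end{equation}

\subsection{Modular symbols}
We recall some facts from \cite[Chapter I]{MTT}. There is a period $\Omega_f$ such that the numbers
\[[r]_f=\frac{\pi}{\Omega_f}\int_0^\infty\bigl(f(r+iy)+f(-r+iy)\bigr)dy\qquad(r\in\BQ)\]
are integers of $\BQ(f)$. Let $\ell\nmid N$ and let $\eta$ be a non-trivial even character modulo $\ell$. With sums over $(\BZ/\ell)^\times$, we have
\begin{equation}\label{Birch}
\sum_a\bar\eta(a)[a/\ell]_f=\fg(\bar\eta)\frac{L(f,\eta,1)}{\Omega_f},\qquad
\sum_a[a/\ell]_f=(a_\ell-2)\frac{L(f,1)}{\Omega_f}.
\end{equation}
The same holds for quadratic twists of $f$. The \emph{tame derivative} along an $(S,H)$-sequence is
\[\delta=\sum_a\lambda(a)[a/\ell]_f\in R.\]

\begin{lemma}\label{sign}
If $w=+1$, then $\delta=0$.
\end{lemma}
\begin{proof}
The functional equation says that $[a/\ell]_f=w[a'/\ell]_f$ when $Naa'\equiv-1\pmod\ell$. By \eqref{triv}, $\lambda(a')=-\lambda(a)$. So $\delta=-w\delta$, and $2$ is invertible in $R$.
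\end{proof}

\section{A tame Gross--Zagier theorem}
In this section we assume $w=-1$. Let $\CK'$ be an imaginary quadratic field in which all primes dividing $6N$ split. Its discriminant $D$ is odd, and its only units are $\pm1$. Let $\varepsilon$ be its quadratic character and $H$ its Hilbert class field. Assume $S$ contains the primes dividing $D$, and fix an $(S,H)$-sequence.

\begin{theorem}\label{tameGZ}
If $L(f\otimes\varepsilon,1)\neq0$ and $L'(f,1)=0$, then $\delta=0$.
\end{theorem}

\subsection{The results of Gross and Zagier}
For an ideal class $\CA$ of $\CK'$, let $r_\CA(n)$ be the number of integral ideals of norm $n$ in $\CA$. A factorization $D=D_1D_2$ into discriminants gives quadratic characters $\varepsilon_1,\varepsilon_2$ with product $\varepsilon$, and a genus character $\chi_{D_1,D_2}$ satisfying
\begin{equation}\label{genus}
\sum_\CA\chi_{D_1,D_2}(\CA)r_\CA(n)=\sum_{d|n}\varepsilon_1(d)\varepsilon_2(n/d).
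\end{equation}
Since $\ell$ splits completely in $H$, we have $\varepsilon_1(\ell)=\varepsilon_2(\ell)=1$. For $d|n$, take the factorization with $|D_2|=(d,D)$ and put
\[\varepsilon_\CA(n,d)=\varepsilon_1(d)\,\varepsilon_2(-Nn/d)\,\chi_{D_1,D_2}(\CA).\]
For $m$ prime to $N$ and a function $\rho$ from $\BQ_{>0}$ to an abelian group, put
\[\kappa_\rho(n',n)=\sum_\CA r_\CA(n')\sum_{d|n}\varepsilon_\CA(n,d)\rho(n/d^2),\qquad
b_\rho(m)=\sum_{\substack{n',n\geq1\\ n'+Nn=m|D|}}\kappa_\rho(n',n).\]
Let $b^\flat_\rho(m)$ be the part of the last sum with $\ell\nmid n$. It makes sense for functions $\rho$ on $(\BZ/\ell)^\times$.

Let $P\in X_0(N)(H)$ be a Heegner point of discriminant $D$, and put $\CP=\sum_{\sigma\in\Gal(H/\CK')}\bigl((P^\sigma)-(0)\bigr)$. Recall that $(0)-(\infty)$ is torsion in $J_0(N)$.

\begin{theorem}[Gross--Zagier]\label{GZ}\
\begin{enumerate}[(a)]
\item If the derivative of $L(f,s)L(f\otimes\varepsilon,s)$ vanishes at $s=1$, then the $f$-component of $\CP$ in $J_0(N)(\CK')\otimes\BC$ is zero.
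\item Suppose $m$ is prime to $N$ and is not the norm of an ideal of $\CK'$. Then $(P)-(\infty)$ and $T_m\CP$ have disjoint supports, and
\[\sum_{v\nmid\infty}\langle(P)-(\infty),T_m\CP\rangle_v=-b_{\log}(m).\]
Here $v$ runs over the finite places of $H$, and the N\'eron symbols satisfy $\langle c,\mathrm{div}\,\varphi\rangle_v=\log|\varphi(c)|_v$ for the normalized absolute values.
\end{enumerate}
\end{theorem}
Part (a) follows from \cite[Theorem I.6.3]{GZ}. Part (b) is the formula for the finite part of the height in \cite[\S V.1]{GZ}, obtained from \S III.9 there, summed over the ideal classes.

\subsection{A congruence from a principal divisor}
\begin{proposition}\label{cong}
Let $t=\sum_jt_jT_j$ be a finite sum with $t_j\in\BZ$ such that the divisor $t\CP$ is principal. Suppose every $j$ in the sum is prime to $N$, and is exactly divisible by a prime $q_0$ inert in $\CK'$. Put $Q=N\prod j$ and assume $\ell\nmid Q$. Then for all $m$ prime to $Q$,
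\[\sum_jt_j\bigl(b^\flat_\lambda(\ell^3mj)+b^\flat_\lambda(\ell^2mj)\bigr)=0\quad\text{in }\BZ/p^\nu.\]
\end{proposition}
\begin{proof}
Let $\rho$ be a homomorphism on $\BQ_{>0}$, and suppose $\ell\nmid n'n$. The primes of $\CK'$ above $\ell$ are principal, so $r_\CA(\ell^{i'}n')=(i'+1)r_\CA(n')$. Moreover $\varepsilon_\CA(\ell^in,\ell^ed)=\varepsilon_\CA(n,d)$ for $0\leq e\leq i$, and $\sum_{e=0}^i(i-2e)=0$. Hence
\begin{equation}\label{scale}
\kappa_\rho(\ell^{i'}n',\ell^in)=(i'+1)(i+1)\kappa_\rho(n',n).
\end{equation}
In particular $b_{\ord_\ell}=0$. We extend $\lambda$ to a homomorphism on $\BQ_{>0}$ by $\lambda(\ell)=0$.

Write $t\CP=\mathrm{div}\,\varphi$, with $\varphi$ defined over $\CK'$ and $\varphi(\infty)=1$. For $m$ prime to $Q$, no $mj$ is a norm and $T_mT_j=T_{mj}$. So $\beta(m)=N_{H/\BQ}\,\varphi(T_mP)$ is a well-defined positive rational number. Since $T_m$ is its own transpose, $\langle(P)-(\infty),T_mt\CP\rangle_v=\log|\varphi(T_mP)|_v$. Theorem \ref{GZ}(b) now gives $\log\beta(m)=\sum_jt_jb_{\log}(mj)$. This is the logarithm of an identity in $\BQ_{>0}$, to which we apply $\ord_\ell$ and $\lambda$:
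\begin{equation}\label{beta}
\ord_\ell\,\beta(m)=0,\qquad\lambda(\beta(m))=\sum_jt_jb_\lambda(mj).
\end{equation}

We claim that
\begin{equation}\label{norm}
\beta(\ell^2m)\beta(\ell m)^{-2}\beta(m)\equiv1\pmod\ell.
\end{equation}
Let $\BC/\fa$ be the elliptic curve underlying $P$. The points of $T_{\ell^k}P$ correspond to the sublattices of index $\ell^k$ in $\fa$. Let $Z_k$ be the sum of those points whose lattice generates $\fa$ over $\CO_{\CK'}$; they have CM by the order of conductor $\ell^k$. Any sublattice of index $\ell^k$ generates $\fb\fa$ for an ideal $\fb$ of some norm $\ell^{k-e}$. There are $k-e+1$ ideals of this norm, all principal. Hence $T_{\ell^k}P=\sum_{e=0}^k(k-e+1)Z_e$, and
\[(T_{\ell^{k+2}}-2T_{\ell^{k+1}}+T_{\ell^k})P=Z_{k+2}.\]
Write $m=\ell^km_0$ with $\ell\nmid m_0$. The left side of \eqref{norm} is $N_{H/\BQ}\,\varphi(T_{m_0}Z_{k+2})$. The field of definition over $H$ of each point of $Z_{k+2}$ contains the ring class field $H[\ell]$ of conductor $\ell$. So this number is a norm from $H[\ell]$, and it is an $\ell$-adic unit by \eqref{beta}. The Galois extension $H[\ell]/\BQ$ has ramification index $\ell-1$ at $\ell$. Such a norm is therefore an $(\ell-1)$-th power modulo $\ell$, which proves the claim.

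By \eqref{beta} and \eqref{norm}, the second difference of $k\mapsto\sum_jt_jb_\lambda(\ell^kmj)$ vanishes for all $k\geq0$. So does the third difference. It remains to check that, for $m$ prime to $N$,
\[b_\lambda(\ell^3m)-3b_\lambda(\ell^2m)+3b_\lambda(\ell m)-b_\lambda(m)=b^\flat_\lambda(\ell^3m)+b^\flat_\lambda(\ell^2m).\]
On the left, group together the pairs $(n',n),(\ell n',\ell n),\dots$. A group starting in $b_\lambda(m)$ contributes zero, since $\kappa_\lambda(\ell^in',\ell^in)$ is quadratic in $i$ by \eqref{scale}. Any other group starts in $b_\lambda(\ell^km)$ for some $k\in\{1,2,3\}$, with a pair such that $\ell\nmid n'n$. It contributes $\kappa_\lambda(n',n)$ times $9-12+3=0$, $4-3=1$ or $1$ respectively.
\end{proof}

\subsection{The Eisenstein kernel}
We now realize the numbers $b^\flat_\rho(m)$ as Fourier coefficients. Let $\chi_1,\chi_2$ be primitive Dirichlet characters of conductors $c_1,c_2$, with $\chi_1\chi_2$ odd. Let $E(\chi_1,\chi_2)=E(\chi_2,\chi_1)$ be the Eisenstein series of weight $1$, level $c_1c_2$ and character $\chi_1\chi_2$ whose $n$-th coefficient is $\sum_{d|n}\chi_1(d)\chi_2(n/d)$ for $n\geq1$. Its constant term is zero if both characters are non-trivial. By Hecke's formula \cite[\S7.2]{Mi},
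\begin{equation}\label{Hecke}
E(\chi_1,\chi_2)(z)=\frac{c_2}{-4\pi i\,\fg(\bar\chi_2)}\sum_{(a,b)\neq(0,0)}\frac{\chi_1(a)\bar\chi_2(b)\,y^s}{(ac_2z+b)|ac_2z+b|^{2s}}\bigg|_{s=0}.
\end{equation}
A matrix acts on this sum through right multiplication on the row vector $(ac_2,b)$.

Let $\eta$ be a non-trivial character modulo $\ell$ which factors through $\lambda$. By \eqref{triv} it is even and trivial on the divisors of $D$. In particular $\fg(\varepsilon_2\bar\eta)=\fg(\varepsilon_2)\fg(\bar\eta)$ for every factorization of $D$. Put
\[\theta=E(1,\varepsilon),\qquad E_\eta=E(\bar\eta,\varepsilon\eta),\qquad F_\eta(z)=\theta(z)E_\eta(Nz),\qquad
\Phi_\eta=-\Tr^{N|D|\ell^2}_{N\ell^2}F_\eta.\]
Thus $\Phi_\eta\in M_2(\Gamma_0(N\ell^2))$.

\begin{lemma}\label{coef}
For $m$ prime to $N$, we have $a_m(\Phi_\eta)=b^\flat_\eta(m)$.
\end{lemma}
\begin{proof}
Let $D=D_1D_2$, and let $W=\left(\begin{smallmatrix}|D_1|x_1&x_2\\|D|\ell^2x_3&|D_1|x_4\end{smallmatrix}\right)$, with $x_i\in\BZ$, have determinant $|D_1|$. Then $(a|D|\ell,b)W=|D_1|\cdot(a'|D_2|\ell,b')$ for the unimodular substitution
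\[a'=|D_1|x_1a+\ell x_3b,\qquad b'=|D_2|\ell x_2a+x_4b.\]
We have $a'b'\equiv ab\pmod\ell$ and $\varepsilon(b)=\varepsilon_1(x_3a')\varepsilon_2(x_4b')$. So \eqref{Hecke} gives
\[E_\eta|W=\varepsilon_1(x_3)\varepsilon_2(x_4)\,\gamma\,E(\varepsilon_1\bar\eta,\varepsilon_2\eta),\qquad\gamma=|D_1|^{1/2}\fg(\varepsilon_2)/\fg(\varepsilon).\]
Note that $\gamma^2=\varepsilon_1(-1)$. The same computation with $\ell$ and $\eta$ replaced by $1$ gives $\theta|W=\varepsilon_1(x_3)\varepsilon_2(x_4)\gamma E(\varepsilon_1,\varepsilon_2)$. Take $N|x_3$. Passing from $E_\eta(z)$ to $E_\eta(Nz)$ replaces $x_3$ by $x_3/N$, so
\[F_\eta|W_{|D_1|}=\varepsilon_1(-N)\,E(\varepsilon_1,\varepsilon_2)(z)\,E(\varepsilon_1\bar\eta,\varepsilon_2\eta)(Nz).\]
As $D$ is squarefree, the trace of $F_\eta$ is $\sum_{D=D_1D_2}F_\eta|W_{|D_1|}|U_{|D_1|}$. Since $\varepsilon(-N)=-1$, we get
\[a_m(\Phi_\eta)=\sum_{D=D_1D_2}\varepsilon_2(-N)\sum_{n_1+Nn_2=m|D_1|}a_{n_1}(E(\varepsilon_1,\varepsilon_2))\sum_{e|n_2}\varepsilon_1(e)\varepsilon_2(n_2/e)\eta(n_2/e^2),\]
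where $\ell\nmid n_2$, and $n_1\neq0$ because $N\nmid m|D_1|$. Put $(n',n,d)=|D_2|\cdot(n_1,n_2,e)$. Replacing $n_1$ by $n'$ multiplies the coefficient of $E(\varepsilon_1,\varepsilon_2)$ by $\varepsilon_1(|D_2|)$. Replacing $\varepsilon_1(e)$ by $\varepsilon_1(d)$ gives the same sign. By \eqref{genus}, the term of $D_1D_2$ is therefore the part of $b^\flat_\eta(m)$ with $(d,D)=|D_2|$.
\end{proof}

\subsection{The Rankin--Selberg integral}
For $k\geq1$ the form $\Phi_\eta|U_\ell^k$ has level $N\ell$. For any weight $2$ form $F$ on $\Gamma_0(N\ell)$, the form $F|(W_\ell+U_\ell)=\Tr^{N\ell}_N(F|W_\ell)$ has level $N$.

\begin{lemma}\label{RS}
For $k\geq1$,
\[\bigl\langle\Phi_\eta|U_\ell^k|(W_\ell+U_\ell),f\bigr\rangle_N=\frac{|D|^{1/2}}{8\pi^2}\,\ell\,a_{\ell^{k-1}}\,L(f,\eta,1)L(f\otimes\varepsilon,\bar\eta,1).\]
\end{lemma}
\begin{proof}
Call the left side $I$. We have $f|W_\ell=\ell f(\ell z)$, and the trace defining $\Phi_\eta$ commutes with $U_\ell$. So $I=-\langle F_\eta|U_\ell^k,\ell f(\ell z)\rangle_{N|D|\ell}$. The coefficients of $E_\eta$ vanish at multiples of $\ell$, so $U_\ell$ kills $\theta(\ell z)E_\eta(Nz)$. We may thus replace $F_\eta$ by $F'=(\theta(z)-\theta(\ell z))E_\eta(Nz)$. At each step down in level, the adjoint of $U_\ell$ is $\ell V_\ell$. Hence
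\[I=-\langle F',\ell^{k+1}f(\ell^{k+1}z)\rangle_M,\qquad M=N|D|\ell^{k+1}.\]
We apply $W_M=\left(\begin{smallmatrix}0&-1\\M&0\end{smallmatrix}\right)$ to both entries. Formula \eqref{Hecke} gives $\theta|W_{|D|}=-i\theta$ and $E_\eta|W_{|D|\ell^2}=-iE_{\bar\eta}$, and $f|W_N=f$ since $w=-1$. If $G$ has weight $r$ and $M=M_0ee'$, then $G(ez)|W_M=(e'/e)^{r/2}(G|W_{M_0})(e'z)$. Therefore
\[I=|D|\ell^k\bigl\langle\CE(z)E_{\bar\eta}(\ell^{k-1}z),f(|D|z)\bigr\rangle_M,\]
where
\[\CE(z)=\theta(N\ell^{k+1}z)-\ell^{-1}\theta(N\ell^kz)=\frac{|D|^{1/2}}{4\pi}\sum_{a,b,\ \ell\nmid b}\frac{\varepsilon(b)\,y^s}{(aMz+b)|aMz+b|^{2s}}\bigg|_{s=0}.\]
For a divisor $e>1$ of $N$, the terms with $e|b$ form a series of level $M/e$. They contribute nothing to $I$, because $f$ is new. By M\"obius inversion we may restrict the sum to $(b,M)=1$. The sum is then $2L^{(N\ell)}(\varepsilon,1+2s)$ times the Eisenstein series of $\Gamma_0(M)$ at $\infty$, where the superscript removes Euler factors. Unfolding gives
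\[I=\frac{|D|^{3/2}\ell^k}{8\pi^2}\,L^{(N\ell)}(\varepsilon,1+2s)\sum_{n\geq1}\frac{a_n(f|V_{|D|})\,a_n(E_{\bar\eta}|V_{\ell^{k-1}})}{n^{1+s}}\bigg|_{s=0}.\]
Only $n=|D|\ell^{k-1}n_0$ with $\ell\nmid n_0$ contribute, and the numerator is then $a_{\ell^{k-1}}a_{n_0}a_{n_0}(E_{\bar\eta})$. The lemma follows from Rankin's identity
\[L^{(N\ell)}(\varepsilon,1+2s)\sum_{n\geq1}\frac{a_n\,a_n(E_{\bar\eta})}{n^{1+s}}=L(f,\eta,1+s)L(f\otimes\varepsilon,\bar\eta,1+s).\qedhere\]
\end{proof}

\subsection{Vanishing of the tame derivative}
We use the following case of the $q$-expansion principle \cite[Appendix]{Pr}. If $\ell\nmid N'$ and $F\in M_2(\Gamma_0(N'\ell))$ has Fourier coefficients in $\BZ[1/\ell]$, then so does $F|W_\ell$.

\begin{proof}[Proof of Theorem \ref{tameGZ}]
Let $\mathbf T$ be the ring spanned by the $T_j$ with $(j,N)=1$, acting on $M_2(\Gamma_0(N))$. The algebra $\mathbf T\otimes\BQ$ is a product of fields, one of which is $\BQ(f)$. By Theorem \ref{GZ}(a) and Galois conjugation, this factor kills $\CP$ in $J_0(N)(\CK')\otimes\BQ$. By multiplicity one, the orthogonal projector onto $\BC f$ is therefore a $\BQ(f)$-linear combination of finitely many $t=\sum t_jT_j\in\mathbf T$ with $t\CP$ principal. Since $f\otimes\varepsilon\neq f$, there are infinitely many primes $q_0$ inert in $\CK'$ with $a_{q_0}\neq0$. Choose one which divides none of the indices $j$, and replace each $t$ by $tT_{q_0}$. The projector is still a linear combination of these $t$. They do not depend on $\nu$, and for large $\nu$ they satisfy the hypotheses of Proposition \ref{cong}.

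Define $\rho:(\BZ/\ell)^\times\to\BZ$ by $\rho(a)=2i-p^\nu$ if $\lambda(a)=i$ with $0<i<p^\nu$, and $\rho(a)=0$ if $\lambda(a)=0$. Then $\rho\equiv2\lambda\pmod{p^\nu}$. Also $\rho$ has sum zero, so $\rho=\sum c_\eta\eta$ with $\eta$ non-trivial and factoring through $\lambda$. Put
\[G=\sum_\eta c_\eta\Phi_\eta|(U_\ell^3+U_\ell^2),\qquad\Psi=G|(W_\ell+U_\ell)\in M_2(\Gamma_0(N)).\]
We compute the $f$-component of $\Psi$ in two ways.

For $t$ as above and $Q=N\prod j$, consider the operator
\[\CS F=\sum_{(m,Q)=1}\Bigl(\sum_jt_ja_{mj}(F)\Bigr)e^{2\pi imz}.\]
It is a polynomial in the $U_q$ and $V_q$ with $q|Q$. So it raises the level only at these primes, and it commutes with $W_\ell$ and $U_\ell$. By Lemma \ref{coef} and Proposition \ref{cong}, all coefficients of $\CS G$ lie in $p^\nu\BZ$. By the $q$-expansion principle, $a_1(t\Psi)=a_1(\CS\Psi)$ lies in $p^\nu\BZ[1/\ell]$. Thus the numbers $\langle\Psi,f\rangle_N/\langle f,f\rangle_N$ lie in $\BQ(f)$ and define the zero element of $R$.

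On the other hand, Lemma \ref{RS}, \eqref{Birch} and $\fg(\eta)\fg(\bar\eta)=\ell$ give
\[\frac{\langle\Psi,f\rangle_N}{\langle f,f\rangle_N}=C\,\Xi,\qquad\Xi=(a_\ell^2+a_\ell-\ell)\sum_{a,b}\rho(b/a)[a/\ell]_f[b/\ell]_{f\otimes\varepsilon},\]
with $C\in\BC^\times$ independent of $\nu$. Either $\Xi=0$ for all large $\nu$, or $C\in\BQ(f)^\times$. In both cases $\Xi=0$ in $R$. Now $\rho(b/a)\equiv2\lambda(b)-2\lambda(a)$ and $L(f,1)=0$. So the second formula of \eqref{Birch} gives, in $R$,
\[0=\Xi=-2\,(a_\ell^2+a_\ell-1)(a_\ell-2)\,\frac{L(f\otimes\varepsilon,1)}{\Omega_{f\otimes\varepsilon}}\;\delta.\]
Every factor in front of $\delta$ is a unit.
\end{proof}

\section{Tame heights}\label{heights}
In this section $S$ and $H$ are arbitrary. We choose the primes $\ell$ so that given cohomology classes do not deform in the direction $\lambda$.

\subsection{Cohomology along a sequence}
Given an $(S,H)$-sequence and a continuous $G_S$-module $A$, finite and free over $\CO$, define the complex of $R$-modules
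\[C^\bullet(A)=\bigl(C^\bullet(G_{S\cup\{\ell_\nu\}},A/p^\nu)\bigr)_*.\]
It has cup products, and restriction maps to the analogous local complexes. A continuous cochain of $G_S$ with values in $A[1/p]$ is bounded, so it defines an element of $C^\bullet(A)$. Through $\Gal(\BQ(\mu_\ell)/\BQ)=(\BZ/\ell)^\times$ we view $\lambda$ as a cocycle in $C^1(\CO)$. By \eqref{triv} it vanishes on $G_{\BQ_q}$ for every $q\in S$.

Let $\Lambda=\CO[[X]]$ be the Iwasawa algebra of the cyclotomic $\BZ_p$-extension, with $X=0$ the trivial character. Galois groups act on group rings by the inverse of the tautological character. Put $\BT=T\otimes\Lambda$.

\begin{lemma}\label{coh}
Let $A=\BT/X^j$ with $j\geq1$. Then $H^i(C^\bullet(A))=H^i(G_S,A)\otimes_\CO R$, and the local complex at $q\in S$ has cohomology $H^i(\BQ_q,A)\otimes_\CO R$.
\end{lemma}
\begin{proof}
For $G=G_S$ or $G_{\BQ_q}$, the $\CO$-modules $H^i(G,A)$ are finitely generated. The exact sequence
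\[0\to H^i(G,A)/p^\nu\to H^i(G,A/p^\nu)\to H^{i+1}(G,A)[p^\nu]\to0\]
thus gives $(H^i(G,A/p^\nu))_*=H^i(G,A)\otimes R$. In the localization sequence comparing $G_S$ with $G_{S\cup\{\ell\}}$, the remaining terms are the groups $H^i(\mathbb F_\ell,A(-1)/p^\nu)$. As $\ell\equiv1\pmod{p^\nu}$, they are killed by $\det_\CO(\mathrm{Frob}_\ell-1\mid A)=(\ell+1-a_\ell)^j$, which is a unit of $R$.
\end{proof}

\begin{proposition}\label{obstruct}
Let $x,y\in H^1(G_S,V)$ be nonzero. There is an $(S,H)$-sequence with the following property. Let $u\in C^1(T)$ be a cocycle whose class lies in $Rx$ or in $Ry$. Suppose that
\[dv=-\lambda\cup u\]
for some $v\in C^1(T)$, and that the cocycle $v|_{G_{\BQ_p}}$ is orthogonal to $\loc_px$. Then the class of $u$ is zero.
\end{proposition}
The proof occupies the next two subsections.

\subsection{Choice of the Frobenius element}
Let $M_\infty=\bigcup M_\nu$, with $M_\nu$ as in Definition \ref{seq}. Let $\Gamma$ be the kernel of the action of $G_{M_\infty}$ on $V$.

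\begin{lemma}\label{image}\
\begin{enumerate}[(a)]
\item Some $g\in G_{M_\infty}$ has eigenvalues $\alpha^{\pm1}$ on $V$, with $\alpha$ not a root of unity.
\item If $x_1,\dots,x_r\in H^1(G_S,V)$ are linearly independent, then the vectors $(x_i(\tau))_i$ with $\tau\in\Gamma$ span $V^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By class field theory, the image of $G_H$ in $\mathrm{GL}(V)$ contains $\mathrm{diag}(e,\bar e)$ for all $e$ in an open subgroup of $(\CO_\CK\otimes\BZ_p)^\times$. So $G_H$ contains an element $\sigma$ acting as a scalar $e\in\BZ_p^\times$ of infinite order, and an element $g_0$ of determinant $1$ whose eigenvalues are not roots of unity.

Put $H'=H(\mu_{p^\infty})\subset H(T)$. The element $\sigma$ is central in $\Gal(H(T)/\BQ)$, and conjugation by $\sigma$ is multiplication by $e^2$ on $\Gal(M_\infty/H')\subset\BZ_p(1)^S$. Hence $M_\infty\cap H(T)$ is finite over $H'$. A power of $g_0$ fixes this intersection, so it acts on $V$ as an element of $G_{M_\infty}$. This proves (a).

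Since $\sigma$ is central and $e\neq1$, we have $H^1(H(T)/\BQ,V)=0$. Since $e^2\neq e$, there is no nonzero equivariant homomorphism $\Gal(M_\infty(T)/H(T))\to V$. So restriction $H^1(G_S,V)\to\mathrm{Hom}(\Gamma,V)$ is injective. The span in (b) is a subrepresentation of $V^r$, and $V$ is absolutely irreducible. If the span were proper, a non-trivial linear combination of the $x_i$ would vanish on $\Gamma$.
\end{proof}

Fix cocycles representing $x$ and $y$, and a basis of $\CO(1)$. The class $y\cup x\in H^2(G_S,L(1))$ has local invariant zero at every $q\neq p$, hence also at $p$. So it vanishes, and we choose a continuous cochain $c$ of $G_S$ with $dc=y\cup x$. For $g\in G_\BQ$ with $g-1$ invertible on $V$, define the \emph{tame height}
\[h_y(g)=c(g)-\langle(g-1)^{-1}y(g),x(g)\rangle\in L.\]
It is continuous in $g$. Define $h_x$ in the same way, with $x$ in place of $y$.

\begin{lemma}\label{nondeg}
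There is $g$ as in Lemma \ref{image}(a) with $h_x(g)\neq0$ and $h_y(g)\neq0$.
\end{lemma}
\begin{proof}
Start with any $g$ as in Lemma \ref{image}(a), and let $\tau\in\Gamma$. For every $g'\in G_\BQ$ we have
\[x(\tau g')=x(\tau)+x(g'),\quad y(\tau g')=y(\tau)+y(g'),\quad c(\tau g')=c(\tau)+c(g')-\langle y(\tau),x(g')\rangle.\]
So $h_y(\tau^jg)$ is a polynomial in $j$ of degree at most $2$. The coefficient of $j^2$ is
\[-\tfrac12\langle y(\tau),x(\tau)\rangle-\langle(g-1)^{-1}y(\tau),x(\tau)\rangle=-\tfrac12\langle By(\tau),x(\tau)\rangle,\qquad B=(g+1)(g-1)^{-1}.\]
The same holds for $h_x$. The operator $B$ is not a scalar, so the quadratic form $\langle B\xi,\xi\rangle$ on $V$ is nonzero. The pairs $(y(\tau),x(\tau))$ form an additive group, which is Zariski dense in its $L$-span. By Lemma \ref{image}(b), this span is $V^2$ or the graph of a nonzero scalar. Hence there is $\tau$ with $\langle By(\tau),x(\tau)\rangle\langle Bx(\tau),x(\tau)\rangle\neq0$. Then $\tau^jg$ has the required properties for all but finitely many $j$.
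\end{proof}

\subsection{The reciprocity argument}
\begin{proof}[Proof of Proposition \ref{obstruct}]
Take $g$ as in Lemma \ref{nondeg}. By Chebotarev's theorem there are primes $\ell_\nu\notin S$, split completely in $M_\nu$, with Frobenius elements $g_\nu\to g$. Then $a_{\ell_\nu}\to\alpha+\alpha^{-1}$. As $\alpha^5\neq1$, this limit is not a root of $(Z-2)(Z^2+Z-1)$. So with any choice of the $\lambda_\nu$ we obtain an $(S,H)$-sequence.

Suppose $u=sy+db$ with $s\in R$; the case of $Rx$ is the same. Replacing $v$ by $v-\lambda\cup b$, which does not change $v|_{G_{\BQ_p}}$, we may assume $u=sy$. Then
\[\omega=v\cup x-s\,\lambda\cup c\in C^2(\CO(1))\]
is a cocycle. By global reciprocity, its invariants at the places in $S\cup\{\ell,\infty\}$ have sum zero in $R$. The invariant at $\infty$ is killed by $2$, so it is zero. At $q\in S$ the cocycle $\lambda$ vanishes, and the invariant is the local pairing of $v$ and $x$. This is zero for $q=p$ by hypothesis, and for $q\neq p$ because $H^1(\BQ_q,V)=0$. So the invariant at $\ell$ is zero too.

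On the decomposition group at $\ell$ containing $g_\nu$, we have $y=dy'$ for the bounded sequence $y'=(g_\nu-1)^{-1}y(g_\nu)$. Similarly $x$ is a coboundary there. Write
\[\omega=(v-s\,\lambda\cup y')\cup x-s\,\lambda\cup(c-y'\cup x).\]
The first term is the product of a cocycle and a coboundary. In the second, $c-y'\cup x$ is an unramified cocycle with value $h_y(g_\nu)$ at $g_\nu$. Evaluation at $g_\nu$ identifies $H^1_{\mathrm{ur}}(\BQ_\ell,\mu_{p^\nu})=\BZ_\ell^\times\otimes\BZ/p^\nu$ with $\mu_{p^\nu}$. Since $\lambda$ is surjective on inertia, the local pairing with $\lambda$ identifies the same group with $\BZ/p^\nu$. So the invariant of $\omega$ at $\ell$ is a unit times $s\,h_y(g_\nu)$. The sequence $h_y(g_\nu)$ tends to $h_y(g)\neq0$, so it is a unit of $R$. Therefore $s=0$.
\end{proof}

\section{Kato's main conjecture and $p$-converse}
\subsection{Zeta elements}
Put $\Delta=\Gal(\BQ(\mu_\ell)/\BQ)=\{\sigma_a:a\in(\BZ/\ell)^\times\}$. A bar over a cochain or a class denotes reduction modulo $X$. The subscript $(X)$ denotes localization at this prime of $\Lambda$, which inverts $p$.

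\begin{theorem}[Kato, Rubin, Johnson-Leung--Kings, Burungale--Tian]\label{Kato}
There are a finite set $S_0$ containing the primes dividing $Np$, a constant $C_0\in L^\times$, a class $\bz\in H^1(G_{S_0},\BT)$, and classes $\bz_\ell\in H^1(G_{S_0\cup\{\ell\}},\BT[\Delta])$ for $\ell\notin S_0$, with the following properties.
\begin{enumerate}[(a)]
\item The augmentation of $\CO[\Delta]$ sends $\bz_\ell$ to $\pi_\ell\bz$, where $\pi_\ell\in\Lambda$ has constant term $(\ell+1-a_\ell)/\ell$.
\item We have $\exp^*(\bar\bz)=C_0L(f,1)/\Omega_f$. View $\bar\bz_\ell$ in $H^1(\BQ(\mu_\ell),T)$, and let $e_\ell\in L\otimes\BQ(\mu_\ell)$ be its dual exponential. For every even character $\eta$ modulo $\ell$ with $\eta(q)=1$ for all $q\in S_0$,
\[\sum_a\eta(a)\sigma_a(e_\ell)=C_0\,L(f,\eta,1)/\Omega_f\quad\text{in }\bar\BQ_p.\]
\item For $S\supset S_0$, the module $H^1(G_S,\BT)_{(X)}$ is free of rank one, $H^2(G_S,\BT)_{(X)}$ has finite length $k$, and $\bz$ generates $X^kH^1(G_S,\BT)_{(X)}$.
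\end{enumerate}
\end{theorem}

We indicate where these statements are found. In the notation of \cite{Ka}, fix $c=d>1$ with $c\equiv1\pmod{6Np}$, and $\xi\in\mathrm{SL}_2(\BZ)$ with $\delta(f,1,\xi)^+\neq0$. Let $S_0$ be the set of primes dividing $cNp$. Up to one fixed power of $p$, our classes are the images of the systems $({}_{c,d}z^{(p)}_{mp^j}(f,1,1,\xi,\mathrm{prime}(mNp)))_j$ of \cite[(8.1.3)]{Ka} for $m=1$ and $m=\ell$. Part (a) is \cite[Proposition 8.12]{Ka}. Part (b) is \cite[Theorems 6.6 and 9.7]{Ka}: for our $\eta$, the factors involving $c,d$ and the Euler factors at $Np$ are nonzero constants.

Since these factors are nonzero at $X=0$, the class $\bz$ generates the localization of Kato's module of zeta elements \cite[13.9]{Ka}. Part (c) is then \cite[Theorem 12.4]{Ka} together with the main conjecture for CM forms \cite[Theorem 2.6]{BT2}. The latter holds for all $p$, and is a consequence of the main conjecture for elliptic units \cite{Ru1,JK}. These references use the cohomology of $\BZ[1/p]$. It has the same localization at $(X)$ as that of $G_S$, because $V$ has no local cohomology at $q\neq p$.

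\subsection{Non-vanishing of the tame derivative}
\begin{theorem}\label{nonzero}
Suppose $\dim H^1_f(\BQ,V)=1$. For every $S\supset S_0$ and every finite Galois extension $H/\BQ$, there is an $(S,H)$-sequence with $\delta\neq0$.
\end{theorem}
\begin{proof}
Let $x$ span $H^1_f(\BQ,V)$. By Theorem \ref{Kato}(c), $\bz=X^k\by$ for a class $\by\in H^1(G_S,\BT)[1/p]$ whose reduction $y\in H^1(G_S,V)$ is nonzero. Since $H^3(G_S,\BT)[1/p]=0$, we have
\begin{equation}\label{H2}
H^2(G_S,\BT/X^j)[1/p]=H^2(G_S,\BT)_{(X)}/X^j.
\end{equation}
Together with \eqref{PT}, this leaves two cases.
\begin{itemize}
\item If $\loc_px\neq0$, then $k=0$ and $H^1(G_S,V)=Lx$.
\item If $\loc_px=0$, then $k\geq1$ and $H^2(G_S,\BT)_{(X)}\simeq L[X]/X^k$.
\end{itemize}
In both cases $\bar\bz\in Lx$. So $L(f,1)=0$ by Theorem \ref{Kato}(b). We take the sequence given by Proposition \ref{obstruct} for $x$ and $y$.

We first expand $\bz_\ell$ in the direction $\lambda$. Apply the ring homomorphism
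\[\CO[\Delta]\to(\CO/p^\nu)[Y]/Y^3,\qquad\sigma_a^{-1}\mapsto1+2\lambda(a)Y+2\lambda(a)^2Y^2,\]
and reduce modulo $X^{k+1}$. Write the resulting cocycle as $u_0+2u_1Y+4u_2Y^2$, with $u_i\in C^1(\BT/X^{k+1})$. The cocycle condition reads
\begin{equation}\label{expand}
du_0=0,\qquad du_1=-\lambda\cup u_0,\qquad du_2=-\lambda\cup u_1-\tfrac12\lambda^2\cup u_0,
\end{equation}
where $\lambda^2$ is the pointwise square. By Theorem \ref{Kato}(a), after changing our cocycle by a coboundary we may assume
\begin{equation}\label{u0}
u_0=(2-a_\ell)X^ky.
\end{equation}

Next we compute $\exp^*$ of the cocycle $\bar u_1|_{G_{\BQ_p}}$. Put $\Delta'=\Delta/\ker\lambda$ and $\zeta=e^{2\pi i/\ell}$. Since $\lambda(p)=0$, the localization at $p$ of $\bar\bz_\ell$ maps to an element of $H^1(\BQ_p,T)\otimes\CO[\Delta']$. Its dual exponential is
\[\sum_a\sigma_a(e_\ell)\,\sigma_a^{-1}=\frac{C_0}{\ell}\Bigl(\sum_a\zeta^a\sigma_a^{-1}\Bigr)\Bigl(\sum_a[a/\ell]_f\,\sigma_a\Bigr)\quad\text{in }\bar\BQ_p[\Delta'].\]
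Indeed, the two sides agree at every character of $\Delta'$ by Theorem \ref{Kato}(b) and \eqref{Birch}; at the trivial character both vanish. The first bracket lies in $\BZ_p[\Delta']$, again because $\lambda(p)=0$, and it has augmentation $-1$. The second bracket has augmentation $0$. Comparing the coefficients of $Y$, we find
\begin{equation}\label{exp}
\exp^*(\bar u_1|_{G_{\BQ_p}})=C_0\,\delta\quad\text{in }R.
\end{equation}

Now assume $\delta=0$. By \eqref{exp}, the class of $\bar u_1|_{G_{\BQ_p}}$ lies in $H^1_f(\BQ_p,V)\otimes R$, so it is orthogonal to $\loc_px$.

Suppose $\loc_px\neq0$, so that $k=0$. Proposition \ref{obstruct} applies to $(u,v)=(u_0,u_1)$, and shows that the class $(2-a_\ell)y$ is zero. This is impossible, as $2-a_\ell$ is a unit.

Suppose $\loc_px=0$. The orthogonality condition in Proposition \ref{obstruct} is then automatic. Since $k\geq1$, we have $\bar u_0=0$. So $\bar u_1$ is a cocycle and $d\bar u_2=-\lambda\cup\bar u_1$. By Lemma \ref{coh} and \eqref{exp}, the class of $\bar u_1$ lies in $Rx$. Proposition \ref{obstruct} shows that this class is zero. Thus, up to a coboundary, $u_1=Xu'$ with $u'\in C^1(\BT/X^k)$. By \eqref{expand} and \eqref{u0},
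\[du'=-(2-a_\ell)X^{k-1}\,\lambda\cup y.\]
So the class of $\lambda\cup y$ lies in the kernel of
\[X^{k-1}:H^2(G_S,T)\otimes R\to H^2(G_S,\BT/X^k)\otimes R.\]
By \eqref{H2} this is the map $X^{k-1}:R\to R[X]/X^k$, which is injective. Hence $dv=-\lambda\cup y$ for some $v\in C^1(T)$. Proposition \ref{obstruct} now gives $y=0$, a contradiction.
\end{proof}

\subsection{The $p$-converse theorem}\label{end}
\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis $\dim H^1_f(\BQ,V)=1$. Theorem \ref{nonzero} for $(S_0,\BQ)$ and Lemma \ref{sign} show that $w=-1$. In particular $L(f,1)=0$.

Consider the imaginary quadratic fields $\CK'$ in which all primes dividing $6N$ split. For each of them, $f\otimes\varepsilon$ has root number $w\varepsilon(-N)=+1$. By \cite[Theorem B]{FH}, a family of quadratic twists of $f$ defined by finitely many local conditions contains a twist with nonzero central value, provided it contains one of root number $+1$. So we may choose $\CK'$ with $L(f\otimes\varepsilon,1)\neq0$.

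Let $H$ be the Hilbert class field of $\CK'$, and let $S$ consist of $S_0$ and the primes ramified in $\CK'$. Theorem \ref{nonzero} gives an $(S,H)$-sequence with $\delta\neq0$. By Theorem \ref{tameGZ}, $L'(f,1)\neq0$. So $L(\psi,s)=L(f,s)$ has a simple zero at $s=1$.
\end{proof}

\begin{remark}
Complex multiplication was used only in Theorem \ref{Kato}(c) and to find the elements $\sigma,g_0$ in Lemma \ref{image}. For non-CM forms such elements exist by the open image theorem of Momose and Ribet. So for every newform of weight $2$ on $\Gamma_0(N)$ and every $p$, Kato's main conjecture at the prime $(X)$ implies the rank one $p$-converse.
\end{remark}

\begin{thebibliography}{MTT}
\bibitem[BKS]{BKS} D. Burns, M. Kurihara and T. Sano, \emph{On derivatives of Kato's Euler system and the Mazur--Tate conjecture}, arXiv:2103.11535.
\bibitem[BT1]{BT1} A. Burungale and Y. Tian, \emph{$p$-converse to a theorem of Gross--Zagier, Kolyvagin and Rubin}, Invent. Math. 220 (2020).
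\bibitem[BT2]{BT2} A. Burungale and Y. Tian, \emph{A rank zero $p$-converse to a theorem of Gross--Zagier, Kolyvagin and Rubin}, Ann. of Math. (2026); arXiv:2506.03465.
\bibitem[BT3]{BT3} A. Burungale and Y. Tian, \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, arXiv:2612.09147.
\bibitem[FH]{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. 142 (1995).
\bibitem[FW]{FW} Y. Fan and X. Wan, \emph{$p$-adic Waldspurger formula for non-split primes and converse of Gross--Zagier and Kolyvagin theorem}, arXiv preprint, first posted April 2023.
\bibitem[GZ]{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986), 225--320.
\bibitem[JK]{JK} J. Johnson-Leung and G. Kings, \emph{On the equivariant main conjecture for imaginary quadratic fields}, J. reine angew. Math. 653 (2011).
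\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).
\bibitem[Mi]{Mi} T. Miyake, \emph{Modular Forms}, Springer, 1989.
\bibitem[MT]{MT} B. Mazur and J. Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. 54 (1987).
\bibitem[MTT]{MTT} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986).
\bibitem[OA1]{OA1} OpenAI, \emph{The Selmer converse for elliptic curves at every prime}, preprint (2026), github.com/openai/math.
\bibitem[OA2]{OA2} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint (2026), github.com/openai/math.
\bibitem[PR]{PR} B. Perrin-Riou, \emph{Points de Heegner et d\'eriv\'ees de fonctions $L$ $p$-adiques}, Invent. Math. 89 (1987).
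\bibitem[Pr]{Pr} K. Prasanna, \emph{Arithmetic properties of the Shimura--Shintani--Waldspurger correspondence}, with an appendix by B. Conrad, Invent. Math. 176 (2009).
\bibitem[Ru1]{Ru1} K. Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. 103 (1991).
\bibitem[Ru2]{Ru2} K. Rubin, \emph{Abelian varieties, $p$-adic heights and derivatives}, in Algebra and Number Theory (Essen, 1992), de Gruyter, 1994.
\bibitem[Sk]{Sk} C. Skinner, \emph{A converse to a theorem of Gross, Zagier, and Kolyvagin}, Ann. of Math. 191 (2020).
\bibitem[Sw]{Sw} N. Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.
\bibitem[Zh]{Zh} W. Zhang, \emph{Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. 2 (2014).
\end{thebibliography}
\end{document}
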